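\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=1.03in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathsf D}
\newcommand{\Ds}{\mathsf D^*}
\title[Davenport constants with growing binary rank]
{A determinant proof for Davenport constants with growing binary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Liu's theorem that
$\D(H\oplus C_2^r)=\Ds(H\oplus C_2^r)+(\D(H)-1)\log_2r+O_H(1)$
for every nontrivial abelian $p$-group $H$ of odd order, including its
uniform version. The upper bound comes from one singular matrix of binomial
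coefficients. No group algebra or Fourier analysis is needed, and Olson's
theorem is a consequence of the argument instead of an input.
The two lemmas in the proof also give Liu's criterion for a logarithmic
correction when $H$ is an arbitrary finite abelian group, with stronger bounds.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
A sequence over a finite abelian group $G$, possibly with repeated terms,
is zero-sum-free if none of its nonempty subsequences has sum zero.
The Davenport constant $\D(G)$ is one more than the greatest length of such
a sequence. If $G$ has invariant factors $n_1\mid\cdots\mid n_s$, then taking
$n_j-1$ copies of a generator of each factor shows that
\[
 \D(G)\ge\Ds(G):=1+\sum_{j=1}^s(n_j-1).
\]
Liu~\cite{Liu26} recently studied the excess
\[
 E_H(r)=\D(H\oplus C_2^r)-\Ds(H\oplus C_2^r)
\]
for large $r$. We prove his main asymptotic theorem from first principles.
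All logarithms are to base two.

\subsection{The sharp logarithmic correction}
The following statement combines Theorems~1.1 and~3.4 of~\cite{Liu26}.

\begin{theorem}[Odd $p$-groups]\label{thm:main}
Let $H$ be a nontrivial finite abelian $p$-group with $p$ odd, and let
$b=\D(H)-1$. For every $r\ge16b$,
\begin{equation}\label{eq:main}
 b\log(r/b)-3b<E_H(r)<b\log(r/b).
\end{equation}
In particular, $E_H(r)=(\D(H)-1)\log r+O_H(1)$ when $H$ is fixed.
If $H$ varies with $r$ and $b=o(r)$, then $E_H(r)\sim b\log(r/b)$ and
$\D(H\oplus C_2^r)\sim\Ds(H\oplus C_2^r)\sim r$.
\end{theorem}

The idea of the upper bound is to compare subsequences in pairs. Many
subsequences have the same sum in $C_2^r$, and the symmetric difference of
any two of them has sum zero in $C_2^r$. A determinant shows that one of
these symmetric differences has sum zero in $H$ as well.

\subsection{Arbitrary fixed groups}
For general $H$, the order of growth depends on the number of odd primes
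involved.

\begin{theorem}[Logarithmic threshold]\label{thm:threshold}
Fix a finite abelian group $H$ whose order has exactly $t$ odd prime divisors.
\begin{enumerate}
\item If $t=0$, then $E_H(r)=0$ for all $r$.
\item If $t=1$, write $H=Q\oplus P$ with $Q$ a two-group and $|P|$ odd,
and let $b=\D(P)-1$. Then
\[
 b\log r-O_H(1)\le E_H(r)\le2^{\D(2Q)-1}\,b\log r+O_H(1).
\]
\item If $t\ge2$, then for some $c_H>0$ and all large $r$,
\[
 E_H(r)\ge c_H\frac{(\log r)^t}{(\log\log r)^{t-1}}.
\]
\end{enumerate}
Hence $E_H(r)=O_H(\log(r+2))$ exactly when $t\le1$.
\end{theorem}

This contains~\cite[Theorem~1.4]{Liu26} and sharpens it in two places.
The upper coefficient in~(2) is $2^{\D(Q)-1}b$ in
\cite[Proposition~9.1]{Liu26}, and the bound in~(3) gains a factor
$\log\log r$. For $H=C_{24}$, part~(2) gives the coefficient $16$, whereas a
separate argument in~\cite{Liu26} gives $32$.

\subsection{Connections with earlier work}
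Liu's upper bound in Theorem~\ref{thm:main} rests on Olson's
theorem~\cite{Olson}, the nilpotency index of the augmentation ideal of
$\F_p[H]$, and Fourier analysis over $\F_p$, used through either a covering
radius or the size of a spectrum. He notes that the resulting
inequality, our \eqref{eq:upper}, also follows from a covering criterion of
Han and Zhang. For cyclic $H$, a form of the upper bound for binary codes was
obtained by Brakensiek, Gopi, and Guruswami~\cite{BGG} from sparse polynomial
representations. Lemma~\ref{lem:det} replaces all of these tools.

That lemma is an instance of the classical linear algebra method for
restricted distances and intersections, due to Delsarte~\cite{Delsarte},
Frankl and Wilson~\cite{FW}, and Frankl~\cite{Frankl}. Huang, Klurman, and
Pohoata~\cite[Section~2]{HKP} use an unweighted matrix of the same shape.
Detecting divisibility by a prime power with binomial coefficients is
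standard~\cite{FW,Wilson}, and polynomial proofs of Olson's theorem are
known; see~\cite{CFS}. Our contribution is to observe that this method
applies to subsequences with a common binary sum, and that it then supplies
every upper bound needed above.

The lower bound in Theorem~\ref{thm:main} is not new. Logarithmic lower
bounds go back to Mazur~\cite{Mazur} and Liu~\cite{Liu18}.
Lemma~\ref{lem:blocks} is the simplex construction of
\cite[Proposition~3.3]{Liu26}, stated so that the blocks may be dependent,
and our final numerical estimate also follows that paper.

For Theorem~\ref{thm:threshold}(2), Liu uses an intersection theorem for
functions in two characteristics. We keep his idea of building a subspace
one vector at a time \cite[Lemma~6.1]{Liu26}, but use it to reduce directly to
Theorem~\ref{thm:main}. Part~(3) relies, as in~\cite{BGG,Liu26}, on the idea of
Barrington, Beigel, and Rudich~\cite{BBR} of testing one weight modulo several
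prime powers. The extra factor comes from replacing bits by letters of a large
alphabet, as Grolmusz~\cite{Grolmusz} did for set systems.

\subsection{Organization}
Section~\ref{sec:odd} is the complete proof of Theorem~\ref{thm:main}.
Section~\ref{sec:threshold} deduces Theorem~\ref{thm:threshold}, and
Section~\ref{sec:questions} records what is left open. No proof depends on
a result from the references.

\section{Sharp estimates for odd \texorpdfstring{$p$}{p}-groups}\label{sec:odd}
We identify subsets of $[L]=\{1,\ldots,L\}$ with their indicator vectors.
Under symmetric difference $\triangle$ they form the space $\F_2^L$. For group
elements $h_1,\ldots,h_L$ and $X\subseteq[L]$, write
$h(X)=\sum_{i\in X}h_i$. Put $V_b(L)=\sum_{j=0}^b\binom Lj$.

\subsection{A singular matrix}
We regard $\binom zk$ as an integer-valued polynomial of degree $k$ in $z$.
If $q$ is a power of a prime $p$ and $n$ is an integer, the identity
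$q\binom nq=n\binom{n-1}{q-1}$ shows that
\begin{equation}\label{eq:binomial}
 p\nmid\binom{n-1}{q-1}\quad\Longrightarrow\quad q\mid n.
\end{equation}

\begin{lemma}[Zero-sum differences]\label{lem:det}
Let $H=C_{q_1}\oplus\cdots\oplus C_{q_s}$, where the $q_j$ are powers of a
prime $p$, and let $b=\sum_j(q_j-1)$. Given $h_1,\ldots,h_L\in H$, every
family $\mathcal F$ of more than $V_b(L)$ subsets of $[L]$ has distinct
members $X,Y$ with $h(X\triangle Y)=0$.
\end{lemma}
\begin{proof}
Represent $h_i$ by integers $(a_{i1},\ldots,a_{is})$. For
$x,y\in\mathcal F\subseteq\{0,1\}^L$, define the integers
\[
 n_j(x,y)=\sum_{i=1}^La_{ij}|x_i-y_i|,
 \qquad
 M(x,y)=\prod_{j=1}^s\binom{n_j(x,y)-1}{q_j-1}.
\]
For fixed $y$, each $|x_i-y_i|$ is $x_i$ or $1-x_i$, so $M(x,y)$ is a rational
polynomial in $x$ of degree at most $b$. Since $x_i^2=x_i$, every column of
the square matrix $M$ lies in the span of the $V_b(L)$ squarefree monomials
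of degree at most $b$. Hence $\det M=0$.

The diagonal entries are $\prod_j\binom{-1}{q_j-1}=\pm1$. If $p$ divided all
the other entries, we would have $\det M\equiv\pm1\pmod p$. So
$p\nmid M(x,y)$ for some $x\ne y$. By \eqref{eq:binomial},
$q_j\mid n_j(x,y)$ for every $j$, which says that $h(X\triangle Y)=0$ for the
corresponding sets.
\end{proof}

\begin{corollary}[Upper bounds]\label{cor:upper}
With $H$ and $b$ as in Lemma~\ref{lem:det},
\begin{gather}
 \D(H)=\Ds(H)=b+1,\label{eq:olson}\\
 \D(H\oplus C_2^r)\le L\quad\text{whenever}\quad V_b(L)<2^{L-r}.
 \label{eq:upper}
\end{gather}
\end{corollary}
\begin{proof}
Take any $L$ terms $(h_i,v_i)\in H\oplus C_2^r$. By pigeonhole, at least
$2^{L-r}$ sets $X$ have the same value $v(X)$. The lemma gives two of them
with $h(X\triangle Y)=0$, and $v(X\triangle Y)=v(X)+v(Y)=0$. This proves
\eqref{eq:upper}. The case $r=0$, $L=b+1$ gives $\D(H)\le b+1=\Ds(H)$,
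because $V_b(b+1)=2^{b+1}-1$.
\end{proof}

Equation~\eqref{eq:olson} is Olson's theorem. Note that $p=2$ is allowed.

\subsection{Simplex blocks}
\begin{lemma}[Lower bounds]\label{lem:blocks}
Let $g_1,\ldots,g_N$ lie in an abelian group $H$ of odd order, and let
$\pi_1,\ldots,\pi_N:\F_2^d\to\F_2^m$ be linear maps, with $m\ge1$. Suppose that
\[
 \sum_{j:\,\pi_j(x)\ne0}g_j\ne0\qquad\text{for all }x\ne0.
\]
Then $\D(H\oplus C_2^r)>r+d$ for every $r\ge N2^m$.
\end{lemma}
\begin{proof}
Let $L=r+d$, and identify $N2^m$ of the positions in $[L]$ with the pairs
$(j,y)\in[N]\times\F_2^m$. Put $h_{(j,y)}=g_j$, and $h_i=0$ at all remaining
positions. The set $A_x=\{(j,y):y\cdot\pi_j(x)=1\}$ depends linearly on $x$,
and
\[
 h(A_x)=2^{m-1}\sum_{j:\,\pi_j(x)\ne0}g_j\ne0\qquad(x\ne0).
\]
Thus the sets $A_x$ form a $d$-dimensional subspace $U$ of $\F_2^L$. Let $v_i$ be
the class of $\{i\}$ in $\F_2^L/U\cong C_2^r$. Then $v(X)=0$ only for
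$X\in U$, so the sequence $((h_i,v_i))_{i=1}^L$ is zero-sum-free.
\end{proof}

\subsection{The uniform estimate}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $H=C_{q_1}\oplus\cdots\oplus C_{q_s}$ and $u=r/b\ge16$. By
\eqref{eq:olson}, $b=\sum_j(q_j-1)$. The invariant factors of
$H\oplus C_2^r$ are $r-s$ twos and the numbers $2q_j$, so
\begin{equation}\label{eq:star}
 \Ds(H\oplus C_2^r)=r+2b+1.
\end{equation}

Apply Lemma~\ref{lem:blocks} with $m=\lfloor\log u\rfloor$, a zero-sum-free
sequence $g_1,\ldots,g_b$ in $H$, and the $b$ coordinate projections
$(\F_2^m)^b\to\F_2^m$. This gives $E_H(r)\ge bm-2b>b\log u-3b$.

Next take $L=r+2b+\lceil b\log u\rceil$. Since $u\ge16$, we have
$L/b\le u+3+\log u\le23u/16$. Using
$(b/L)^bV_b(L)\le(1+b/L)^L\le e^b$ and $23e/16<4$, we get
\[
 V_b(L)\le(eL/b)^b<(4u)^b\le2^{L-r}.
\]
Now \eqref{eq:upper} gives $E_H(r)\le\lceil b\log u\rceil-1<b\log u$.
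The asymptotic statements are immediate from \eqref{eq:main} and
\eqref{eq:star}.
\end{proof}

\section{The logarithmic threshold}\label{sec:threshold}
Let $H$ be any finite abelian group, of rank $s$. The group $H\oplus C_2^r$
has between $r$ and $r+s$ invariant factors. At most $s$ of them exceed two,
and none exceeds $2|H|$. Therefore
\begin{equation}\label{eq:offset}
 \Ds(H\oplus C_2^r)=r+O_H(1).
\end{equation}

\subsection{Removing a two-subgroup}
\begin{proposition}[Reduction to a quotient]\label{prop:reduce}
Let $K$ be a two-subgroup of a finite abelian group $H$, and let $k=\D(K)-1$.
Then
\[
 \D(H\oplus C_2^r)\le\D\bigl((H/K)^{2^k}\oplus C_2^r\bigr)+k.
\]
\end{proposition}
\begin{proof}
Put $A=(H/K)^{2^k}\oplus C_2^r$, and take $L=\D(A)+k$ terms
$(h_i,v_i)\in H\oplus C_2^r$. Any $j$ subsets of $[L]$ divide it into the
$2^j$ cells of their Venn diagram, some possibly empty. Call all of these
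cells \emph{inner} except the complement of the union. We choose sets
$X_1,\ldots,X_{k+1}$ and positions $i_j\in X_j$ so that, for each $j$,
\begin{enumerate}
\item[(a)] $v(X_j)=0$, and $X_j$ contains none of $i_1,\ldots,i_{j-1}$;
\item[(b)] $h(C)\in K$ for every inner cell $C$ of $X_1,\ldots,X_j$.
\end{enumerate}

Suppose that $j$ sets have been chosen, where $0\le j\le k$. Assign to each of
their $2^j$ cells a different copy of $H/K$ in $A$. Replace the $i$th term by
the element of $A$ that has $h_i+K$ in the copy assigned to the cell of $i$,
zero in the other copies, and $v_i$ in $C_2^r$. After discarding
$i_1,\ldots,i_j$, at least $\D(A)$ positions remain. Let $X_{j+1}$ be a
nonempty zero-sum set among them, and pick $i_{j+1}\in X_{j+1}$.
Then (a) holds, and $h(C\cap X_{j+1})\in K$ for every old cell $C$. If $C$ is
inner, subtraction gives $h(C\setminus X_{j+1})\in K$ too. This proves (b).

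Let $C_1,\ldots,C_N$ be the nonempty inner cells at the end. By (a), the sets
$X_1,\ldots,X_{k+1}$ are linearly independent and lie in the kernel of $v$.
They are unions of inner cells, so $v(C_1),\ldots,v(C_N)$ span a space $W$ of
dimension at most $N-k-1$. By \eqref{eq:olson} with $p=2$,
\[
 \D(K\oplus W)=k+1+\dim W\le N.
\]
The $N$ elements $(h(C_l),v(C_l))$ of $K\oplus W$ therefore have a nonempty
zero-sum subsequence. The union of the corresponding cells is a nonempty
zero-sum set for the original sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(1) and (2)]
Part (1) is \eqref{eq:olson} with $p=2$. The lower bound in (2) follows from
Theorem~\ref{thm:main} for the subgroup $P$, together with \eqref{eq:offset}.
For the upper bound, take $K=2Q$ and let $\rho$ be the rank of $Q$. Then
$H/K\cong P\oplus C_2^\rho$, so
\begin{equation}\label{eq:reduced}
 \D(H\oplus C_2^r)\le\D\bigl(P^{2^k}\oplus C_2^{\,r+2^k\rho}\bigr)+k,
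 \qquad k=\D(2Q)-1.
\end{equation}
By \eqref{eq:olson}, $\D(P^{2^k})-1=2^kb$. Apply Theorem~\ref{thm:main} and
\eqref{eq:offset} once more.
\end{proof}

For $H=C_{24}$, inequality \eqref{eq:reduced} reads
$\D(C_{24}\oplus C_2^r)\le\D(C_3^8\oplus C_2^{r+8})+3$. Since
$\Ds(C_{24}\oplus C_2^r)=r+24$, equations \eqref{eq:main} and \eqref{eq:star}
with $b=16$ give
\[
 E_{C_{24}}(r)<16\log(r+8)-44\qquad(r\ge248).
\]

\subsection{Several odd primes}
We also need the converse of \eqref{eq:binomial}. If $q\mid n$, then $n-l$ and
$l$ are divisible by the same powers of $p$ for $0<l<q$. Hence
$\binom{n-1}{q-1}=\prod_{0<l<q}(n-l)/l$ is prime to $p$.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(3)]
Choose $g_1,\ldots,g_t\in H$ of distinct odd prime orders $p_1,\ldots,p_t$.
For large $r$, let $m$ be the greatest integer with $(t+2)m2^m\le\log r$, and
put $B=2^m$. Let $q_i$ be the greatest power of $p_i$ that is at most $B$, and put
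$n=q_1\cdots q_t-1$.

We apply Lemma~\ref{lem:blocks} in the subgroup
$\langle g_1,\ldots,g_t\rangle$, with domain $(\F_2^m)^n$. For each $i$ and
each $I\subseteq[n]$ of size $q_i-1$, take the label $g_i$ and the projection
$x\mapsto(x_l)_{l\in I}$, padded with zeros to take values in $\F_2^{mB}$.
If exactly $w$ of $x_1,\ldots,x_n$ are nonzero, the sum in the lemma is
\[
 \sum_{i=1}^t\left[\binom n{q_i-1}-\binom{n-w}{q_i-1}\right]g_i.
\]
For $1\le w\le n$, some $q_i$ does not divide $w$. This $q_i$ divides $n+1$
but not $n+1-w$. By \eqref{eq:binomial} and its converse, $p_i$ divides the
second binomial coefficient but not the first. The sum is therefore nonzero.

The number of projections is $N\le tn^B\le t2^{tmB}$, so
$N2^{mB}\le2^{(t+2)mB}\le r$. The lemma gives $\D(H\oplus C_2^r)>r+mn$.
Finally, $n+1>B^t/(p_1\cdots p_t)$, $m\le\log\log r$, and
$4(t+2)mB>\log r$ by the maximality of $m$. Thus
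\[
 mn\gg_H\frac{(mB)^t}{m^{t-1}}\gg_H\frac{(\log r)^t}{(\log\log r)^{t-1}},
\]
and \eqref{eq:offset} completes the proof.
\end{proof}

\section{Limitations and further questions}\label{sec:questions}
We have not treated the exact intervals for $C_3\oplus C_2^r$, the general
intersection theorem, or the entropy lower bounds of~\cite{Liu26}. None of
them is needed for the two theorems above.

The coefficients in Theorem~\ref{thm:threshold}(2) agree when $Q$ is
elementary. For $C_{24}$, the lower bound in \cite[Theorem~1.5]{Liu26} and
our upper bound leave
\[
 2.4933\ldots\le\limsup_{r\to\infty}\frac{E_{C_{24}}(r)}{\log r}\le16.
\]
The factor $2^k$ in Proposition~\ref{prop:reduce} arises because every Venn
cell is controlled, although only one union of cells is used at the end.
Can it be replaced by a polynomial in $k$ when $K$ is cyclic?

\end{document}
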